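\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\title{On nonexistence of strong solutions\\ to the hysteresis-type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation with a non-ideal relay in the right-hand side, and ask whether a strong solution can be continued after it reaches a threshold at an interior maximum with positive speed.

We prove that it cannot, in any dimension and however irregular the switched region is allowed to be. As a consequence, lattice approximations of the problem always develop a microstructure. The proof combines a one-sided estimate of the time derivative with a covering argument on the graph of the switching time.
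\end{abstract}

\section{Introduction.}

This paper is concerned with the solvability of the parabolic equation
\begin{equation}\label{eq}
\partial_tu-\Delta u=h_1(1-\theta)-h_2\theta\quad\text{in}\quad Q=\mathcal U\times\,]0,T[.
\end{equation}
Here $\mathcal U$ is a domain in $\mathbb R^n$, $n\geqslant1$, the constants $h_1,h_2$ are positive, and $\theta(x,\cdot)$ is the state of a relay driven by $u(x,\cdot)$.

The relay has two thresholds, $\alpha<0$ and $0$. It equals $1$ when $u\geqslant0$, equals $0$ when $u\leqslant\alpha$, and keeps its previous value in between. We always start from $\theta(\cdot,0)=0$ a.e. Thus every point of the medium is heated until it reaches the upper threshold, and is cooled afterwards. For $h_1=h_2=1$ and $h[u]=2\theta-1$ we recover the equation $\Delta u-\partial_tu=h[u]$ studied by Apushkinskaya and Uraltseva \cite{AU}.

A function $u\in C(\overline Q)$ is a \emph{strong solution} if it satisfies (\ref{eq}) in the sense of distributions, with $\theta$ given by the above rule. Such a function belongs to $W^{2,1}_{q,loc}(Q)$ for all $q<\infty$.

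A pair $(u,\theta)$ with $u\in C(\overline Q)$ and measurable $0\leqslant\theta\leqslant1$ is a \emph{weak solution} if (\ref{eq}) holds and, for a.e. $x$, the function $\theta(x,\cdot)$ on $[0,T[$ has the following properties:
\begin{itemize}
\item it vanishes at $t=0$ and where $u<\alpha$, and equals $1$ where $u>0$;
\item it is nonincreasing on every interval where $u<0$, and nondecreasing on every interval where $u>\alpha$.
\end{itemize}
We call a weak solution \emph{binary} if $\theta\in\{0,1\}$ a.e. Every strong solution is binary.

\medskip

Equations of this type go back to the model of bacterial growth in \cite{HJ80}; see \cite{V94} for the general theory. Alt \cite{Al85} and Visintin \cite{V86} constructed weak solutions, for which intermediate values of $\theta$ are permitted. Strong solutions were obtained by Gurevich, Shamin and Tikhomirov \cite{GST13} for $n=1$ and \emph{transversal} data, whose gradient does not vanish at the thresholds. Their uniqueness was proved in \cite{GT12}. The regularity theory of \cite{AU} does not need transversality, but takes a strong solution as given.

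Transversality fails as soon as a new phase has to appear at an interior maximum of $u$. The model case is
\begin{equation}\label{model}
u(x,0)=-c|x|^2,\qquad 0<2nc<h_1 .
\end{equation}
Gurevich and Tikhomirov \cite{GT17,GT18} addressed the question of whether the problem is then ill-posed by discretizing it in space; see also the survey \cite{CGT16}. They observed a pattern, called \emph{rattling}, in which switched and unswitched nodes alternate on the scale of the grid. For $n=1$ they established a quadratic law for the switching times in the limiting case $h_2=0$, where no such alternation occurs. For $h_2>0$ they identified the speed and the proportion of switched nodes, assuming that these asymptotics exist.

As far as we know, it has remained open whether the continuous problem has a strong solution for data such as (\ref{model}). Hopf's lemma easily excludes a switched region with a smooth boundary. However, the definition allows this region to be a Cantor set of positive measure and the switching time to be wildly discontinuous, and the lattice patterns point to just such a possibility.

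\medskip

We show that there is no solution, and give an exact criterion for solvability when the boundary data lie below the threshold. We also prove, for all $n$ and $h_2>0$, that the lattice solutions oscillate on a scale much smaller than the size of the switched region. The exact rattling laws are obtained only under an ordering condition on the switching times, which we do not verify.

Our starting point is the idea of \cite[Lemma 3.1 and Corollary 3.3]{AU}. Near one threshold the right-hand side jumps in one direction only, so the difference quotients of $u$ in $t$ are sub-caloric. At a switching point, on the other hand, $\partial_tu$ has a sign. In \cite{AU} the jump term is discarded, and these two facts bound $\partial_tu$ on the smooth part of the free boundary. We keep the jump term and use the same two facts to bound \emph{its heat potential}. This bound needs no regularity of the free boundary, and it implies that few points can switch at nearly the same time. The maximum principle, in contrast, forces many points to do so.

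\medskip

Section 2 contains the notation and the statements. The potential is estimated in Section~3, and simultaneous switching is studied in Section~4. Section~5 completes the proof of the basic local result. Nonexistence is deduced in Section~6, and the lattice problem is treated in Section~7. The classical facts we use are collected in Section~8.

\section{Notation and Preliminaries.}

Throughout the paper:

\noindent $B_r(x^0)$ is the open ball in $\mathbb R^n$ with center $x^0$ and radius $r$;

\noindent $|E|$ is the Lebesgue measure of a set $E$, and $\chi_E$ is its characteristic function;

\noindent $\partial'Q$ is the parabolic boundary of a cylinder $Q$;

\noindent $G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$, and $G(x,t)=0$ for $t\leqslant0$;

\noindent $f(t\pm)$ are the one-sided limits of a function $f$ at $t$.

\noindent The letter $C$ stands for various constants, whose dependence on $n$ is not shown. We fix $q=n+3$ and put
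$$
h=h_1+h_2,\qquad \theta_*=h_1/h .
$$
The right-hand side of (\ref{eq}) equals $h_1-h\theta$ and vanishes for $\theta=\theta_*$.

\medskip

The main result is the following.

\begin{thm}\label{main}
Let $\mathcal U$ be a bounded Lipschitz domain. Let $\varphi\in C(\partial'Q)$ be nonpositive, and negative on $\partial\mathcal U\times[0,T]$. If $u_0=\varphi(\cdot,0)$ has zeros, assume that $u_0\in C^2$ near them and $\Delta u_0<0$ at them. Let $\bar u$ solve the linear problem
$$
\partial_t\bar u-\Delta\bar u=h_1\ \text{ in }Q,\qquad \bar u=\varphi\ \text{ on }\partial'Q .
$$
If $(u,\theta)$ is a binary weak solution with $u=\varphi$ on $\partial'Q$, then $\theta=0$ a.e. and $u=\bar u$.

Consequently, a binary weak solution exists if and only if $\bar u\leqslant0$ in $Q$. If $\sup_Q\bar u>0$, there is no strong solution.
\end{thm}

For example, let $\mathcal U=B_R$ and $\varphi\equiv-m<0$. Then $\bar u$ increases strictly to $-m+h_1(R^2-|x|^2)/2n$. Hence a strong solution exists for all times if and only if $h_1R^2\leqslant2nm$.

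Theorem \ref{main} can be applied in subcylinders, so the obstruction is local. It also persists for general reaction terms.

\begin{thm}\label{branches}
Let $f_1,f_2$ be $C^1$ functions of $(x,t,u)$ which are positive at the origin. Let $u_0\in C^{2,\gamma}(B_1)$ with $\gamma\in\,]0,1[$, and assume that
$$
u_0(0)=0,\qquad u_0(x)<0\ \text{ for }x\neq0,\qquad -f_1(0,0,0)<\Delta u_0(0)<0 .
$$
Then the equation
$$
\partial_tu-\Delta u=(1-\theta)f_1(x,t,u)-\theta f_2(x,t,u)
$$
has no binary weak solution with $u(\cdot,0)=u_0$ in any cylinder $B_r\times\,]0,T[$.
\end{thm}

Next we describe the lattice version of (\ref{eq}), (\ref{model}):
\begin{equation}\label{lattice}
\dot u_k=\sum_{|j-k|=1}(u_j-u_k)+h_1-h\theta_k,\qquad u_k(0)=-c|k|^2,\qquad k\in\mathbb Z^n .
\end{equation}
As in \cite{GT17,GT18}, the lower threshold is omitted. Thus $\theta_k=\chi_{\{t\geqslant\ell_k\}}$, where $\ell_k\in[0,\infty]$ is the first time at which $u_k=0$. We consider the solution of at most quadratic growth in $k$.

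Let $N(t)$ be the number of edges joining a switched and an unswitched node at time $t$. Put
$$
\theta^\varepsilon(x,t)=\theta_{[x/\varepsilon]}(t/\varepsilon^2),\qquad u^\varepsilon(x,t)=\varepsilon^2u_{[x/\varepsilon]}(t/\varepsilon^2),
$$
where $[\,\cdot\,]$ is the integer part, taken in each coordinate. A \emph{scaling limit} is a weak-$*$ limit of $\theta^\varepsilon$ in $L^\infty$ along a sequence $\varepsilon\to0$. Finally, define $a>0$ by
\begin{equation}\label{a}
\int_0^\infty\Big(1+\frac{4y}{a^2}\Big)^{-n/2}e^{-y}\,dy=1-\frac{2nc}{h_1}.
\end{equation}
The left-hand side increases from $0$ to $1$ with $a$, so the root is unique.

\begin{thm}\label{rattling}
Let $0<2nc<h_1$ and $h_2>0$.

{\rm(i)} Every scaling limit $\theta$ satisfies $0<\theta<1$ on a set of positive measure, and for a.e. $x$ the function $\theta(x,\cdot)$ does not jump from $0$ to a value above $\theta_*$. Moreover,
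$$
\lim_{T\to\infty}T^{-\frac{n+1}2}\int_0^TN(t)\,dt=\infty,\qquad \liminf_{|k|\to\infty}\frac{\ell_k}{|k|^2}\geqslant\frac1{a^2}.
$$

{\rm(ii)} Assume in addition that for every $\eta\in\,]0,1[$ there is $R_\eta$ such that
\begin{equation}\label{order}
\ell_j\leqslant(1+\eta)\ell_k\quad\text{whenever}\quad R_\eta\leqslant|j|\leqslant(1-\eta)|k|\ \text{ and }\ \ell_j,\ell_k<\infty .
\end{equation}
Then the only scaling limit is $\theta_*\chi_{\{|x|\leqslant a\sqrt t\}}$. Along the nodes which switch we have $\ell_k/|k|^2\to a^{-2}$, and the proportion of such nodes in $B_R$ tends to $\theta_*$ as $R\to\infty$.
\end{thm}

A switched region with a regular boundary would give $N(t)\asymp t^{(n-1)/2}$, which (i) rules out. Condition (\ref{order}) follows from any quadratic law for the finite $\ell_k$.

All three theorems rest on one local statement.

\begin{prop}\label{local}
Let $D\subset\mathbb R^n$ be open, and let $u\leqslant0$ be continuous in $D\times\,]t_1,t_2[$. Assume that $w=\partial_tu-\Delta u$ satisfies $|w|\leqslant M$, and that
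\begin{itemize}
\item[\rm(a)] $\partial_tu\leqslant b$ a.e., where $b\geqslant0$ is a constant;
\item[\rm(b)] there is $g\in L^q(D\times\,]t_1,t_2[)$ such that $w(x,t)-\int_{t_1}^tg(x,s)\,ds$ is nonincreasing in $t$ for a.e. $x$.
\end{itemize}
Then for a.e. $x\in D$ there is no $\ell\in\,]t_1,t_2[$ with
\begin{equation}\label{jump}
u(x,\ell)=0,\qquad w(x,\ell-)>b,\qquad w(x,\ell+)<0 .
\end{equation}
\end{prop}

\begin{remark}
Neither strict inequality in (\ref{jump}) can be relaxed. The function $u=-|t|$, with $b=1$, shows this for the first one. The function $v$ of Lemma \ref{frank} shows it for the second one. It is also a strong solution of (\ref{eq}), (\ref{model}) when $h_2=0$.
\end{remark}

\section{Estimate of the Heat Potential}

In Sections 3--5 we suppose that Proposition \ref{local} fails. Taking a countable union, we find a ball $D'\Subset D$, numbers $t_1<s_1<s_2<t_2$, and $\delta>0$ with the following property. The set $S$ of those $x\in D'$ for which some $\ell(x)\in\,]s_1,s_2[$ satisfies
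\begin{equation}\label{S}
\begin{gathered}
u(x,\ell(x))=0,\\
w(x,\cdot)\geqslant b+\delta\ \text{ a.e. on }]s_1,\ell(x)[,\qquad w(x,\cdot)\leqslant-\delta\ \text{ a.e. on }]\ell(x),s_2[
\end{gathered}
\end{equation}
is not a null set. Both $\ell$ and $S$ are measurable, because necessarily $\ell(x)=s_1+|\{t\in\,]s_1,s_2[\,:w(x,t)>0\}|$. We remove from $S$ the null set on which (b) fails.

For $x,y\in S$ put
$$
K(x,y)=G\big(x-y,|\ell(x)-\ell(y)|\big).
$$
Note that $K(x,y)=0$ if $\ell(x)=\ell(y)$.

\begin{lemma}\label{energy}
We have $\int_S\int_SK(x,y)\,dx\,dy<\infty$.
\end{lemma}

\begin{proof}
Fix $s_0\in\,]t_1,s_1[$ and $\zeta\in C_0^\infty(D)$ with $\zeta\geqslant0$ and $\zeta=1$ near $\overline{D'}$. Define
$$
m(y,s)=w(y,s_0+)-w(y,s)+\int_{s_0}^sg(y,\sigma)\,d\sigma\quad\text{for }s>s_0,
$$
and $m=0$ for $s\leqslant s_0$. By (b), $m$ is nondecreasing in $s$. For $y\in S$ it jumps at $\ell(y)$ by at least $\delta$. Since $m\in L^q$, the potential
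$$
p(x,t)=\iint G(x-y,t-s)\zeta(y)m(y,s)\,dy\,ds,\qquad t<t_2,
$$
is continuous.

Near $\overline{D'}\times[s_1,s_2]$ we have
$$
(\partial_t-\Delta)(u+p)=w(x,s_0+)+\int_{s_0}^tg(x,\sigma)\,d\sigma .
$$
Hence $\partial_t(u+p)$ solves the heat equation with right-hand side $g$. By Fact \ref{linear}, it is bounded by a constant $C$ near $\overline{D'}\times[s_1,s_2]$.

Let $x\in S$, $t=\ell(x)$, and let $\tau>0$ be small. Since $u(x,t)=0\geqslant u(x,t-\tau)$, we get
$$
p(x,t)-p(x,t-\tau)\leqslant C\tau .
$$
On the other hand, the monotonicity of $m$ gives
\begin{align*}
p(x,t)-p(x,t-\tau)&=\iint G(x-y,t-s)\zeta(y)\big[m(y,s)-m(y,s-\tau)\big]\,dy\,ds\\
&\geqslant\delta\int_S\int_{\ell(y)}^{\ell(y)+\tau}G(x-y,t-s)\,ds\,dy .
\end{align*}
We divide by $\tau$, let $\tau\to0$ and use Fatou's lemma. This yields
$$
\int_{\{y\in S:\ \ell(y)<\ell(x)\}}K(x,y)\,dy\leqslant C/\delta\qquad\text{for every }x\in S.
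$$
Integration in $x$ and the symmetry of $K$ finish the proof.
\end{proof}

\begin{cor}\label{A}
For every $\lambda>0$ there are $\rho>0$ and a compact set $A\subset S$ with $|A|>0$ such that $\ell$ is continuous on $A$ and
\begin{equation}\label{small}
\int_{\{y\in S:\ |\ell(y)-\ell(x)|\leqslant\rho^2\}}K(x,y)\,dy\leqslant\lambda\qquad\text{for all }x\in A .
\end{equation}
\end{cor}

\begin{proof}
For a.e. $x\in S$ the function $K(x,\cdot)$ is integrable, and it vanishes where $\ell(y)=\ell(x)$. So the integral in (\ref{small}) tends to zero as $\rho\to0$. Hence (\ref{small}) holds for some $\rho$ on a set of positive measure, and we apply Lusin's theorem.
\end{proof}

\section{Simultaneous Switching}

The kernel $K$ does not detect pairs with $|\ell(x)-\ell(y)|\ll|x-y|^2$. To handle them we use assumption (a), which makes $u$ strictly superharmonic at the points that have not switched yet.

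\begin{lemma}\label{flat}
There is $\kappa=\kappa(b,\delta)\in\,]0,1]$ such that every measurable set $F\subset S$ satisfying
$$
|\ell(x)-\ell(y)|\leqslant\kappa|x-y|^2\qquad\text{for all }x,y\in F
$$
has measure zero.
\end{lemma}

\begin{proof}
Fix a nonnegative $\phi\in C_0^\infty(B_1)$ with $\int\phi=1$. Choose $\kappa\in\,]0,1]$ so that $4b\kappa\int|\Delta\phi|\leqslant\delta/2$.

Suppose that $x^0\in F$ is a density point of $F$. Put $t^0=\ell(x^0)$ and, for small $r$,
$$
I_r=\,]t^0-3\kappa r^2,\,t^0-2\kappa r^2[ .
$$
If $y\in F\cap B_r(x^0)$ and $t\in I_r$, then $t>s_1$ and $0<\ell(y)-t\leqslant4\kappa r^2$. Thus (a) and (\ref{S}) give
$$
\Delta u=\partial_tu-w\leqslant-\delta,\qquad|u|\leqslant4b\kappa r^2\qquad\text{a.e. in }\big(F\cap B_r(x^0)\big)\times I_r .
$$
In the whole cylinder $B_r(x^0)\times I_r$ we have $\Delta u\leqslant b+M$. We also have $|u|\leqslant C(\kappa)Mr^2$ there, by Fact \ref{harnack} applied to $-u$.

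For a.e. $t\in I_r$, integration by parts yields
$$
r^{-n}\int\phi\Big(\frac{y-x^0}r\Big)\Delta u(y,t)\,dy=r^{-n-2}\int(\Delta\phi)\Big(\frac{y-x^0}r\Big)u(y,t)\,dy .
$$
Since $|B_r(x^0)\setminus F|=o(r^n)$, the left-hand side is at most $-\delta+o(1)$, while the right-hand side is at least $-\delta/2-o(1)$. This is impossible for small $r$.
\end{proof}

The next proof adapts the classical cone argument from the theory of rectifiable sets. See \cite[Chapter 15]{Ma95}, and \cite{Ma22} for the parabolic metric.

\begin{lemma}\label{cone}
Let $\lambda,\rho,A$ be as in Corollary \ref{A}. If $r\leqslant\rho/2$, $x^0\in\mathbb R^n$, and $I$ is a closed interval of length $r^2$, then
$$
\big|\{x\in A\cap\overline{B_r(x^0)}:\ \ell(x)\in I\}\big|\leqslant C_1\lambda r^n,\qquad C_1=C_1(\kappa).
$$
\end{lemma}

\begin{proof}
Denote this compact set by $E$. For $x\in E$ define $d(x)\in[0,r]$ by
$$
d(x)^2=\sup\big\{|\ell(y)-\ell(x)|:\ y\in E,\ |\ell(y)-\ell(x)|>\kappa|y-x|^2\big\},
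$$
with $d(x)=0$ if there is no such $y$. The set $F=\{x\in E:d(x)=0\}$ is closed, and $|F|=0$ by Lemma \ref{flat}.

Let $x\in E\setminus F$ and $d=d(x)$. Choose $x'\in E$ such that
$$
d^2/2\leqslant|\ell(x')-\ell(x)|\leqslant d^2,\qquad|x'-x|\leqslant d/\sqrt\kappa .
$$
Consider any $y\in E\cap B_d(x)$. We have $|\ell(y)-\ell(x)|\leqslant d^2$, since otherwise $y$ would be admissible in the supremum and would exceed it. Therefore both numbers $|\ell(y)-\ell(x)|$ and $|\ell(y)-\ell(x')|$ are at most $2d^2\leqslant\rho^2$. By the triangle inequality, one of them is at least $d^2/4$. Moreover, $|y-x|$ and $|y-x'|$ do not exceed $2d/\sqrt\kappa$. Hence
$$
K(x,y)+K(x',y)\geqslant d^{-n}/C(\kappa).
$$
Integrating in $y$ and using (\ref{small}) at $x$ and at $x'$, we obtain
\begin{equation}\label{ball}
|E\cap B_{d(x)}(x)|\leqslant2C(\kappa)\lambda\,d(x)^n .
\end{equation}

By the Vitali covering lemma, there are countably many points $x_i\in E\setminus F$ such that the balls $B_{d(x_i)}(x_i)$ cover $E\setminus F$ and the balls $B_{d(x_i)/5}(x_i)$ are disjoint. The latter lie in $B_{2r}(x^0)$, so $\sum d(x_i)^n\leqslant(10r)^n$. It remains to sum (\ref{ball}) over $i$.
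\end{proof}

\section{The Last Points to Switch}

If almost the whole of a ball has been cooled for some time, then no point of this ball can be at the threshold. It is essential that this includes the points arbitrarily close to the boundary.

\begin{lemma}\label{hole}
There is $\varepsilon_0=\varepsilon_0(\delta,M)>0$ with the following property. Let $\overline{B_r(x^0)}\times[t^*-r^2,t^*]\subset D\times\,]t_1,t_2[$, and let $Z\subset B_r(x^0)$ be measurable with $|Z|\leqslant\varepsilon_0r^n$. If
$$
w\leqslant-\delta\quad\text{a.e. in }\big(B_r(x^0)\setminus Z\big)\times\,]t^*-r^2,t^*[,
$$
then $u(\cdot,t^*)<0$ in $B_r(x^0)$.
\end{lemma}

\begin{proof}
By scaling we may assume that $r=1$ and $(x^0,t^*)=(0,0)$. Let $z_0$ and $z_1$ solve the heat equation in $B_1\times\,]-1,0[$ with right-hand sides $1$ and $\chi_Z$, respectively, and with zero data on the parabolic boundary.

Comparison with $(1+t)(1-|y|^2)/(2n+1)$ gives $z_0(y,0)\geqslant(1-|y|)/(2n+1)$. By Fact \ref{linear} we have $|Dz_1|\leqslant C|Z|^{1/q}$, so that $z_1(y,0)\leqslant C|Z|^{1/q}(1-|y|)$.

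Since $-u\geqslant0$ and $-w\geqslant\delta-(M+\delta)\chi_Z$, the comparison principle yields $-u\geqslant\delta z_0-(M+\delta)z_1$. Therefore
$$
-u(y,0)\geqslant\Big(\frac{\delta}{2n+1}-C(M+\delta)\varepsilon_0^{1/q}\Big)(1-|y|),
$$
which is positive in $B_1$ if $\varepsilon_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The constants $C_1$ and $\varepsilon_0$ do not depend on $\lambda$. We take $\lambda=\varepsilon_0/(2C_1)$, and let $\rho$ and $A$ be given by Corollary \ref{A}. Let $x^0$ be a density point of $A$. Choose $r\leqslant\rho/2$ so small that $r^2<s_1-t_1$, that the ball $B=B_r(x^0)$ is compactly contained in $D$, and that
$$
|B\setminus A|\leqslant\varepsilon_0r^n/4 .
$$
There is a point $x^*\in A\cap B$ such that, with $t^*=\ell(x^*)$,
$$
|\{y\in A\cap B:\ \ell(y)>t^*\}|\leqslant\varepsilon_0r^n/4 .
$$
Indeed, if $\ell$ attains its supremum on $A\cap B$, we take a maximum point. Otherwise we take a point where $\ell$ is close enough to the supremum. Finally, Lemma \ref{cone} gives
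$$
|\{y\in A\cap B:\ t^*-r^2\leqslant\ell(y)\leqslant t^*\}|\leqslant\varepsilon_0r^n/2 .
$$

Let $Z$ be the union of these three sets. Every $y\in B\setminus Z$ belongs to $A$ and satisfies $\ell(y)<t^*-r^2$. By (\ref{S}), $w(y,\cdot)\leqslant-\delta$ a.e. on $]t^*-r^2,t^*[$. Lemma \ref{hole} now gives $u(x^*,t^*)<0$, whereas $u(x^*,t^*)=0$ by (\ref{S}). This contradiction proves the proposition.
\end{proof}

\section{Nonexistence of Binary Solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u,\theta)$ be a binary weak solution. In the open set $\{u>0\}$ we have $\partial_tu-\Delta u=-h_2<0$. So the maximum principle gives $u\leqslant0$ in $Q$.

Let $t_0\geqslant0$ be the largest time such that $\theta=0$ a.e. in $\mathcal U\times\,]0,t_0[$. Then $u=\bar u$ for $t\leqslant t_0$. We suppose that $t_0<T$ and seek a contradiction.

The contact set $\mathcal K=\{x:\bar u(x,t_0)=0\}$ is a compact subset of $\mathcal U$, and $|\mathcal K|=0$. For $t_0>0$ this holds because $\bar u(\cdot,t_0)$ is real analytic and is negative near $\partial\mathcal U$. For $t_0=0$ it holds because $\Delta u_0<0$ on $\mathcal K$, while $D^2u_0=0$ a.e. on $\mathcal K$. In particular, $\theta(x,t_0+)=0$ for a.e. $x$.

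Choose $\tau\in\,]0,T-t_0[$ so that the oscillation of $u(x,\cdot)$ on $[t_0,t_0+\tau]$ is less than $|\alpha|$ for every $x$. On this interval either $u(x,\cdot)<0$, and then $\theta(x,\cdot)=0$, or $u(x,\cdot)>\alpha$, and then $\theta(x,\cdot)$ is nondecreasing. So for a.e. $x$ the function $\theta(x,\cdot)$ has at most one jump there. This jump goes from $0$ to $1$ and occurs at a zero of $u$.

Put $y=\bar u-u$, and extend $y$ and $\theta$ by zero for $t<0$. The function $y$ vanishes on the lateral boundary and for $t\leqslant t_0$, and $\partial_ty-\Delta y=h\theta$. Since $\theta$ is nondecreasing in $t$, the differences $y(x,t)-y(x,t-s)$, $s>0$, are super-caloric for $t<t_0+\tau$. By the maximum principle,
\begin{equation}\label{onesided}
\partial_tu\leqslant\partial_t\bar u=h_1+\Delta\bar u,\qquad0\leqslant y\leqslant h(t-t_0)\qquad\text{for }t_0<t<t_0+\tau .
\end{equation}

Consider the open set
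$$
\Omega=\{(x,t)\in Q:\ t_0<t<t_0+\tau,\ \Delta\bar u(x,t)<0\}.
$$
By (\ref{onesided}), it is a countable union of cylinders, in each of which $\partial_tu\leqslant b$ for some $b\in[0,h_1[$. In each of them we apply Proposition \ref{local} with $g=0$. We conclude that
\begin{equation}\label{nojump}
\text{for a.e. $x$, the function $\theta(x,\cdot)$ has no jump at a point of $\Omega$.}
\end{equation}
Since $\Delta\bar u(\cdot,t_0)\leqslant0$ on $\mathcal K$, two cases remain.

\medskip

$\boxed{1.}$ Suppose that $\Delta\bar u(\cdot,t_0)<0$ on $\mathcal K$. By assumption this is so if $t_0=0$. Near $\mathcal K$, the function $\Delta\bar u$ is continuous for $t\geqslant t_0$; for $t_0=0$ we use here that $u_0\in C^2$ near $\mathcal K$. Thus, if $\tau$ is small, all zeros of $u$ with $t_0<t<t_0+\tau$ lie in $\Omega$. By (\ref{nojump}), $\theta=0$ a.e. up to the time $t_0+\tau$. This contradicts the choice of $t_0$.

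\medskip

$\boxed{2.}$ Suppose that $\Delta\bar u(x^0,t_0)=0$ for some $x^0\in\mathcal K$. Then $t_0>0$, and the Hessian at the maximum point $x^0$ vanishes. By analyticity,
$$
-\bar u(x^0+x,t_0)=P(x)+O(|x|^{m+1}),
$$
where $P\geqslant0$ is a nonzero homogeneous polynomial of even degree $m\geqslant4$.

The polynomial $P$ has a minimum at the origin, so it is not superharmonic. Hence there are a unit vector $e$ and $\sigma\in\,]0,1[$ such that $\Delta P\geqslant c_0>0$ in $B_\sigma(e)$. For small $\rho>0$ put
$$
x_\rho=x^0+\rho e,\qquad s=\rho^{m-1},\qquad Q_\rho=B_{\sigma\rho}(x_\rho)\times\,]t_0,t_0+s[ .
$$
The function $\bar u$ is smooth near $(x^0,t_0)$. Therefore
$$
\Delta\bar u\leqslant-c_0\rho^{m-2}+C\rho^{m-1}<0\quad\text{in }Q_\rho .
$$
Thus $Q_\rho\subset\Omega$, and $y$ is caloric in $Q_\rho$ by (\ref{nojump}). Using (\ref{onesided}), we compare $y$ with the caloric function
$$
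hs\,\frac{|x-x_\rho|^2+2n(t-t_0)}{\sigma^2\rho^2}.
$$
This gives $y(x_\rho,t_0+s)\leqslant Cs^2/\rho^2=o(s)$ as $\rho\to0$.

On the other hand, $\partial_t\bar u\geqslant h_1/2$ near $(x^0,t_0)$. Hence
$$
\bar u(x_\rho,t_0+s)\geqslant-C\rho^m+h_1s/2=h_1s/2-o(s).
$$
It follows that $u(x_\rho,t_0+s)>0$ for small $\rho$, which contradicts $u\leqslant0$.

\medskip

We have shown that $t_0=T$. So $\theta=0$ a.e. and $\bar u=u\leqslant0$. Conversely, if $\bar u\leqslant0$, then $(\bar u,0)$ is a binary weak solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branches}]
Suppose that a solution exists, and put $F_i(x,t)=f_i(x,t,u(x,t))$ and $F=F_1+F_2$. Decreasing first $r$ and then $T$, we may assume that $u>\alpha$ and $F_i>0$ in the closure of $Q=B_r\times\,]0,T[$, and that $u<0$ on the lateral boundary. By Fact \ref{linear} we may also assume that $u\in W^{2,1}_q(Q)$.

Then $\theta$ is nondecreasing in $t$, and $u\leqslant0$ by the maximum principle. The functions $F_i$ are H\"older continuous, and $\partial_tF_i\in L^q(Q)$. Therefore $w=F_1-\theta F$ satisfies (b) with $g=|\partial_tF_1|+|\partial_tF|$.

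Let $\bar u$ solve $\partial_t\bar u-\Delta\bar u=F_1$ in $Q$, with $\bar u=u$ on $\partial'Q$. By Fact \ref{linear}, $\partial_t\bar u$ is continuous at the origin. Its value there is
$$
b_0=f_1(0,0,0)+\Delta u_0(0)\in\,]0,F_1(0,0)[ .
$$
The function $y=\bar u-u$ solves $\partial_ty-\Delta y=\theta F$ with zero data. We extend $y$ and $\theta F$ by zero for $t<0$. For $s>0$ we have
$$
(\theta F)(x,t)-(\theta F)(x,t-s)\geqslant-\int_{\max\{t-s,0\}}^t|\partial_tF(x,\sigma)|\,d\sigma .
$$
Apply the comparison principle and Fact \ref{linear} to the difference quotients of $y$. We obtain
$$
\partial_ty\geqslant-C\|\partial_tF\|_{L^q(B_r\times]0,t[)}\quad\text{a.e. in }B_r\times\,]0,t[ ,
$$
and the right-hand side tends to zero with $t$.

Consequently, in a smaller cylinder $Q'=B_{r'}\times\,]0,T'[$ we have $\partial_tu\leqslant b$ with $0<b<\inf_{Q'}F_1$. A jump of $\theta$ in $Q'$ would satisfy (\ref{jump}), and $\theta(x,0+)=0$ for a.e. $x$. So Proposition \ref{local} gives $\theta=0$ a.e. in $Q'$. By Fact \ref{linear} again, $\partial_tu$ is then continuous at the origin and equals $b_0>0$ there. Hence $u(0,t)>0$ for small $t>0$, a contradiction.
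\end{proof}

\section{Scaling Limits of the Lattice Problem}

In this section $b=h_1-2nc\in\,]0,h_1[$ and $\Lambda=\{(x,t):|x|\leqslant a\sqrt t\}$. Let $p_t(k)$ be the heat kernel of the lattice Laplacian in (\ref{lattice}). Then
\begin{equation}\label{duhamel}
u_k(t)=-c|k|^2+bt-h\int_0^t\sum_jp_{t-s}(k-j)\theta_j(s)\,ds .
\end{equation}
Only the finitely many nodes with $c|k|^2\leqslant bt$ can switch up to the time $t$. So (\ref{duhamel}) determines the solution step by step.

We have $u_k\leqslant0$. Indeed, a positive maximum over $\mathbb Z^n\times[0,T]$ would be attained at a switched node, and there (\ref{lattice}) gives $\dot u_k\leqslant-h_2<0$.

\begin{lemma}\label{limit}
Let $\theta^\varepsilon\to\theta$ weakly-$*$ along a sequence $\varepsilon\to0$. Then $u^\varepsilon$ converges locally uniformly in $\mathbb R^n\times[0,\infty[$ to
$$
u(x,t)=-c|x|^2+bt-h\int_0^t\!\!\int G(x-y,t-s)\theta(y,s)\,dy\,ds .
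$$
Moreover, $u\leqslant0$ and $\partial_tu\leqslant b$. For a.e. $x$, the function $\theta(x,\cdot)$ is nondecreasing, vanishes for $t<c|x|^2/b$, and is locally constant on $\{t:u(x,t)<0\}$. It does not jump from $0$ to a value above $\theta_*$.
\end{lemma}

\begin{proof}
Let $(x_\varepsilon,t_\varepsilon)\to(x,t)$. After rescaling, the integral in (\ref{duhamel}) is the integral of $\theta^\varepsilon(y,s)$ against the kernel
$$
\varepsilon^{-n}p_{(t_\varepsilon-s)/\varepsilon^2}\big([x_\varepsilon/\varepsilon]-[y/\varepsilon]\big)\chi_{\{0<s<t_\varepsilon\}} .
$$
These kernels are nonnegative and have total mass $t_\varepsilon$. By Fact \ref{clt} they converge a.e. to $G(x-y,t-s)\chi_{\{s>0\}}$, which has mass $t$. Hence they converge in $L^1$, and $u^\varepsilon(x_\varepsilon,t_\varepsilon)\to u(x,t)$. This proves locally uniform convergence.

The inequality $u\leqslant0$, the monotonicity of $\theta$, and its vanishing for $c|x|^2>bt$ pass to the limit. Monotonicity implies $\partial_tu\leqslant b$. For small $\varepsilon$, no rescaled switching point lies in a given compact subset of $\{u<0\}$. So $\partial_t\theta=0$ in this open set. The last assertion is now Proposition \ref{local} with $g=0$ and $w=h_1-h\theta$.
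\end{proof}

We compare $u$ with the self-similar solution of the parabolic obstacle problem. Its time derivative is Frank's solution of the Stefan problem \cite{Fr50}.

\begin{lemma}\label{frank}
There is a function $v$, equal to zero in $\Lambda$ and negative outside $\Lambda$, such that
$$
\partial_tv-\Delta v=h_1-h_1\chi_\Lambda,\qquad v(x,0)=-c|x|^2,\qquad0\leqslant\partial_tv\leqslant b .
$$
Every pair $(u,\theta)$ from Lemma \ref{limit} satisfies $u\leqslant v$, and $\theta=0$ a.e. outside $\Lambda$. If $\theta\leqslant\theta_*$ a.e., then $\theta=\theta_*\chi_\Lambda$.
\end{lemma}

\begin{proof}
Put $J(\xi)=\int_\xi^\infty s^{1-n}e^{-s^2/4}\,ds$, and define
$$
V=b\Big(1-\frac{J(|x|/\sqrt t)}{J(a)}\Big)\ \text{ outside }\Lambda,\qquad V=0\ \text{ in }\Lambda .
$$
The function $V$ is continuous for $t>0$, and is positive and caloric outside $\Lambda$. The substitution $y=(s^2-a^2)/4$ shows that (\ref{a}) is the equality $\frac12a^ne^{a^2/4}J(a)=b/h_1$. This means that the outer radial derivative of $V$ at $|x|=a\sqrt t$ equals $h_1a/(2\sqrt t)$. Therefore $\partial_tV-\Delta V=-h_1\partial_t\chi_\Lambda$.

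Integrating in time, we see that $v=-c|x|^2+\int_0^tV\,ds$ solves the stated equation. In $\Lambda$ the function $v$ is independent of $t$, radial and homogeneous of degree two. So it is a multiple of $|x|^2$, and the equation forces it to vanish. Since $V>0$ outside $\Lambda$, we have $v<0$ there.

The difference $u-v$ is bounded on bounded time intervals and vanishes at $t=0$. Where $u>v$ we have $v<0$, and hence $(\partial_t-\Delta)(u-v)=-h\theta\leqslant0$. Thus $(u-v)_+$ is sub-caloric, and $u\leqslant v$. In particular $u<0$ outside $\Lambda$, so that $\theta=0$ a.e. there.

If $\theta\leqslant\theta_*$, then $(\partial_t-\Delta)(u-v)=h(\theta_*\chi_\Lambda-\theta)\geqslant0$. Hence $u\geqslant v$. So $u=v$ and $\theta=\theta_*\chi_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rattling}]
(i) Let $\theta$ be a scaling limit, and put $\ell(x)=\inf\{t:\theta(x,t)>0\}$. The set $\{\ell<1\}$ has positive measure, since otherwise $u(0,t)=bt>0$ for $0<t<1$. For a.e. $x$ in this set, Lemma \ref{limit} gives $\theta(x,\ell(x)+)\leqslant\theta_*<1$. Hence $0<\theta(x,t)<1$ on an interval to the right of $\ell(x)$. So $0<\theta<1$ on a subset of $\mathbb R^n\times\,]0,1[$ of positive measure.

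For $0<t<1$ the functions $\theta^\varepsilon$ are supported in a fixed ball and are monotone in $t$. With $T=\varepsilon^{-2}$, their total variation in $\mathbb R^n\times\,]0,1[$ is at most
$$
C+T^{-\frac{n+1}2}\int_0^TN(t)\,dt .
$$
If this were bounded along a sequence, a subsequence of $\theta^\varepsilon$ would converge in $L^1(\mathbb R^n\times\,]0,1[)$. The limit would take only the values $0$ and $1$, which we have just excluded.

Next, let $|k|\to\infty$ along a sequence with $\ell_k/|k|^2\to t<\infty$. Take $\varepsilon=1/|k|$ and pass to a subsequence. By Lemma \ref{limit}, $u(x,t)=0$ for some $x$ with $|x|=1$. Since $u\leqslant v$, we get $t\geqslant a^{-2}$.

\medskip

(ii) Let $\theta$ be a scaling limit, and let $\Sigma$ be the support of the measure $\partial_t\theta$ in $\{t>0\}$. Every point of $\Sigma$ is a limit of switching points $(\varepsilon k,\varepsilon^2\ell_k)$ along the sequence defining $\theta$. So (\ref{order}) implies that
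$$
(x,t),(x',t')\in\Sigma,\quad0<|x|<|x'|\qquad\Longrightarrow\qquad t\leqslant t' .
$$
Thus the convex hulls of the sets $\{t:(x,t)\in\Sigma\text{ for some }|x|=r\}$, $r>0$, have disjoint interiors. All but countably many of these sets therefore contain at most one point.

It follows that, for a.e. $x$, the function $\theta(x,\cdot)$ is constant except for at most one jump, which starts from $0$. By Lemma \ref{limit}, $\theta\leqslant\theta_*$. By Lemma \ref{frank}, $\theta=\theta_*\chi_\Lambda$. In particular, the whole family $\theta^\varepsilon$ converges, and $\Sigma=\{|x|=a\sqrt t,\ t>0\}$.

Now let $|j|\to\infty$ with $\ell_j<\infty$, and take $\varepsilon=1/|j|$. Fix a small $\eta>0$ and a point $x'$ with $|x'|=1+3\eta$. There are nodes $k$ with $(\varepsilon k,\varepsilon^2\ell_k)\to(x',|x'|^2/a^2)$, and (\ref{order}) applies to the pairs $j,k$. Hence
$$
\limsup\frac{\ell_j}{|j|^2}\leqslant\frac{(1+\eta)(1+3\eta)^2}{a^2}.
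$$
Letting $\eta\to0$ and using (i), we obtain $\ell_j/|j|^2\to a^{-2}$.

Finally, for large $R$, every node of $B_R$ which ever switches does so before the time $2R^2/a^2$. So, up to $o(1)$, the proportion of such nodes is the mean value of $\theta^{1/R}$ over $B_1\times\,]2a^{-2},3a^{-2}[$. This mean value tends to $\theta_*$.
\end{proof}

\section{Appendix}

We list here the classical results used above.

\begin{fact}\label{linear}
Let $z$ be a distributional solution of $\partial_tz-\Delta z=f$ in $B_r\times\,]0,T[$, where $f\in L^q$ and $n+2<q<\infty$.
\begin{itemize}
\item[\rm(1)] We have $z\in W^{2,1}_{q,loc}$, and $z$, $Dz$ are locally H\"older continuous.
\item[\rm(2)] If $z$ is continuous up to the parabolic boundary and vanishes on it, then $\sup|z|+\sup|Dz|\leqslant C\|f\|_{L^q}$. The constant depends only on $r$, $q$ and an upper bound for $T$.
\item[\rm(3)] Let $z$ be continuous up to $t=0$, with $z(\cdot,0)\in C^{2,\gamma}$. Then (1) holds up to $t=0$, away from the lateral boundary. If, moreover, $f$ is H\"older continuous, then $\partial_tz$ and $D^2z$ are continuous up to $t=0$, away from the lateral boundary.
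\end{itemize}
\end{fact}

\begin{proof}
These are the $L^q$ and Schauder estimates of \cite[Chapter IV]{LSU}, combined with the embedding theorem of \cite[Chapter II]{LSU}.
\end{proof}

\begin{fact}\label{harnack}
Let $z\geqslant0$ be continuous and satisfy $|\partial_tz-\Delta z|\leqslant M$ in $B_{2r}(x^0)\times\,]t^0-4r^2,t^0]$. Then for $0<\kappa\leqslant1$ we have
$$
z\leqslant C(\kappa)\big(z(x^0,t^0)+Mr^2\big)\quad\text{in}\quad B_r(x^0)\times\,]t^0-3\kappa r^2,t^0-2\kappa r^2[ .
$$
\end{fact}

\begin{proof}
Let $z'$ solve the same equation with zero data on the parabolic boundary. Then $|z'|\leqslant4Mr^2$, and the Harnack inequality \cite{Mo64} applies to the nonnegative caloric function $z-z'+4Mr^2$.
\end{proof}

\begin{fact}\label{clt}
If $\varepsilon\to0$, $\varepsilon k_\varepsilon\to x$ and $\varepsilon^2t_\varepsilon\to t>0$, then $\varepsilon^{-n}p_{t_\varepsilon}(k_\varepsilon)\to G(x,t)$.
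\end{fact}

\begin{proof}
This is the local central limit theorem for the continuous-time simple random walk; see \cite[Chapter 2]{LL10}.
\end{proof}

\end{document}
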